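# ON THE POSSIBLE DENSITIES OF BOX PRODUCTS AT $\aleph_\omega$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $d$ be the density of ${}^{\aleph_\omega}2$ in the countable box topology. For all countable ordinals $\beta\le\alpha$ we obtain, from a strong cardinal, a model in which $\aleph_\omega$ is a strong limit, $2^{\aleph_\omega}=\aleph_{\omega+\alpha+1}$ and $d=\aleph_{\omega+\beta+1}$. No other pairs below $\aleph_{\omega_1}$ are possible. When $\alpha\le\beta+1$, GCH holds below $\aleph_\omega$. The case $\beta=0$, $\alpha=1$ is obtained from the optimal hypothesis $o(\kappa)=\kappa^{++}$. The main tool is a ZFC upper bound on $d$.

&nbsp;

A problem of Comfort asks for the density of box products at a singular strong limit cardinal (see [Git-Sh] and [Sh430, 5.2]). Write $d_{<\sigma}(\lambda)$ for the least size of a family $F\subseteq{}^\lambda2$ such that every partial function from $\lambda$ to $2$ of size $<\sigma$ extends to a member of $F$.

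If $\lambda$ is a strong limit of cofinality $\omega$ and $d=d_{<\aleph_1}(\lambda)$, it is well known (cf. [CEG]) that
$$\lambda<d\le2^\lambda\qquad\text{and}\qquad \operatorname{cf}d>\omega. \tag{0}$$
Indeed, a dense $F$ separates the points of $\lambda$, so $2^{|F|}\ge\lambda$ and $|F|\ge\lambda$. Suppose $F=\bigcup_nF_n$ with $|F_n|<d$. Split $\lambda$ into $\omega$ pieces of size $\lambda$, and on the $n$-th piece choose a countable partial function with no extension in $F_n$. The union of these functions has no extension in $F$.

Shelah [Sh430, §5] gave conditions under which the density is large. Gitik and Shelah [Git-Sh] proved that, with GCH below $\aleph_\omega$ and $2^{\aleph_\omega}=\aleph_{\omega+2}$, the density $d_{<\aleph_1}(\aleph_\omega)$ can be either $\aleph_{\omega+1}$ or $\aleph_{\omega+2}$. For the first value they assumed $o(\kappa)=\kappa^{++}+1$. They also obtained wider gaps, but only at a former large cardinal which is not collapsed to $\aleph_\omega$. We know of no later improvement of these results.

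We show that (0) and König's theorem are the only restrictions at a strong limit $\aleph_\omega$, as long as $2^{\aleph_\omega}<\aleph_{\omega_1}$. That is, for all $\beta\le\alpha<\omega_1$ one can have
$$d_{<\aleph_1}(\aleph_\omega)=\aleph_{\omega+\beta+1}\qquad\text{and}\qquad2^{\aleph_\omega}=\aleph_{\omega+\alpha+1}.$$
To our knowledge this covers every value of $2^{\aleph_\omega}$ known to be consistent with $\aleph_\omega$ being a strong limit. GCH holds below $\aleph_\omega$ whenever $\alpha\le\beta+1$, so the two configurations of [Git-Sh] form the case $\alpha=1$.

Section 1 bounds the density in ZFC by the cofinality of a product of cardinals. (For the ultrafilter number, a bound by such cofinalities is used in [GGS].) Section 2 constructs the models with $\beta<\alpha$. Section 3 treats $\beta=\alpha$ and shows that density below the maximum has the exact strength $o(\kappa)=\kappa^{++}$. Section 4 proves a pcf inequality which explains why our bound cannot give the wider gaps together with GCH below $\aleph_\omega$. Whether that combination is consistent remains open.

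Products of ordinals are ordered pointwise. A forcing is $\rho$-closed if every sequence of length $<\rho$ of successively stronger conditions has a common extension.

## 1. Dense Sets From Cofinal Families

**Definition 1.1.** A regular cardinal $\rho$ *reduces* $\mu^+$ if there is $r:\mu^+\times\rho\to\mu$ such that, whenever $x\ne y$, we have $r(x,\xi)\ne r(y,\xi)$ for all large enough $\xi<\rho$.

**Theorem 1.2.** *Let $\aleph_\omega$ be a strong limit and $\mathfrak a\subseteq\{\aleph_n\mid n<\omega\}$. Suppose that all but finitely many $\aleph_n$ are reduced by members of $\mathfrak a$. Then $d_{<\aleph_k}(\aleph_\omega)\le\operatorname{cf}\prod\mathfrak a$ for every $k<\omega$.*

We need two elementary lemmas.

**Lemma 1.3.**

(a) *$\mu^+$ reduces $\mu^+$.*

(b) *A regular $\rho$ reduces $\rho^+$.*

(c) *If $\rho$ reduces $\aleph_{n+1}$, then $\rho\le\aleph_{n+1}\le2^\rho$.*

**Proof.** For (a), let $r(\cdot,\xi)$ be one-to-one on $\xi$. For (b), use a $\rho^+$-sequence in ${}^\rho\rho$ which increases modulo bounded sets. For (c), if $\rho>\aleph_{n+1}$ then some $r(\cdot,\xi)$ would inject $\omega_{n+1}$ into $\omega_n$. Also $\aleph_{n+1}\le\aleph_n^\rho=\aleph_n\cdot2^\rho$. $\square$

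**Lemma 1.4.** *Let $\sigma$ be regular, $\sigma\le\theta<\aleph_\sigma$ and $|\mathcal F|\le\theta$. There is $\mathcal P\subseteq[\mathcal F]^{\le\sigma}$ of size $\le\theta$ such that, for every sequence $\langle g_i\mid i<\sigma\rangle$ in $\mathcal F$, some $P\in\mathcal P$ contains $g_i$ for unboundedly many $i$.*

We call such a $\mathcal P$ a *$\sigma$-net* for $\mathcal F$.

**Proof.** We may take $\mathcal F=\theta$, and we use induction on the cardinal $\theta$. For $\theta=\sigma$ take $\{\sigma\}$. If $\sigma<\theta<\aleph_\sigma$, then $\operatorname{cf}\theta\ne\sigma$, so every $\sigma$-sequence in $\theta$ has a bounded subsequence of length $\sigma$. Take the union of nets for the ordinals below $\theta$. $\square$

**Proof of Theorem 1.2.** We may assume $k\ge4$. Put $\sigma=\aleph_k$ and $\theta=\operatorname{cf}\prod\mathfrak a$. For large $n$ choose $\rho_n\in\mathfrak a$ and $r_n:\omega_n\times\rho_n\to\omega_{n-1}$ as in Definition 1.1. By Lemma 1.3(c), the $\rho_n$ converge to $\aleph_\omega$. Fix $m\ge k$ such that $\rho_n$ is defined and exceeds $\sigma$ for all $n>m$.

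By Shelah's bound $2^{\aleph_\omega}<\aleph_{\omega_4}$ [Sh-g], we have $\aleph_\omega\le\theta<\aleph_\sigma$. Let $\mathcal F$ be cofinal in $\prod\mathfrak a$ of size $\theta$, and let $\mathcal P$ be a $\sigma$-net for it. For $g\in\mathcal F$ and $n>m$ define $r_n^g:\omega_n\to\omega_{n-1}$ by $r_n^g(x)=r_n(x,g(\rho_n))$.

For $P\in\mathcal P$ and $n\ge m$ define $h^P_n$ on $\omega_n$ by
$$h^P_m(x)=x,\qquad h^P_n(x)=\langle h^P_{n-1}(r^g_n(x))\mid g\in P\rangle.$$
For $x<\aleph_\omega$ let $h^P(x)=(n,h^P_n(x))$, where $n\ge m$ is least with $x<\omega_n$. The range of $h^P$ has size at most $\aleph_m^\sigma<\aleph_\omega$.

**Claim.** *If $X\subseteq\aleph_\omega$ and $|X|<\sigma$, then some $h^P$ is one-to-one on $X$.*

**Proof.** We choose $g_i\in\mathcal F$ by recursion on $i<\sigma$. Let $X_i$ be the closure of $X$ under the maps $r_n^{g_l}$ with $l<i$ and $n>m$. Since $|X_i|\le\sigma<\rho_n$, the map $r_n(\cdot,\xi)$ is one-to-one on $X_i\cap\omega_n$ for all large $\xi<\rho_n$. So we can choose $g_i$ such that $r_n^{g_i}$ is one-to-one on $X_i\cap\omega_n$ for every $n>m$.

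Let $Y=\bigcup_iX_i$, and let $P\in\mathcal P$ contain $g_i$ for unboundedly many $i$. We check by induction that $h^P_n$ is one-to-one on $Y\cap\omega_n$. This is clear for $n=m$. If $n>m$ and $x\ne y$ lie in $Y\cap\omega_n$, take $i$ with $x,y\in X_i$ and $g_i\in P$. Then $r_n^{g_i}(x)$ and $r_n^{g_i}(y)$ are distinct members of $Y\cap\omega_{n-1}$. Hence $h^P_n(x)$ and $h^P_n(y)$ differ at the coordinate $g_i$. $\square$

By the claim, the functions $q\circ h^P$ form a dense family, where $P\in\mathcal P$ and $q:\operatorname{ran}h^P\to2$ is nonzero at fewer than $\sigma$ points. There are at most $\theta\cdot\aleph_m^\sigma=\theta$ of them. $\square$

Together with Lemma 1.3 this gives the following.

**Corollary 1.5.** *If $\aleph_\omega$ is a strong limit, then for every $k<\omega$,*
$$d_{<\aleph_k}(\aleph_\omega)\le\min\Big\{\operatorname{cf}\prod_n\aleph_{2n},\ \operatorname{cf}\prod_n\aleph_{2n+1}\Big\}.$$

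## 2. The Main Construction

**Theorem 2.1.** *Assume GCH. Let $\beta<\alpha<\omega_1$ and let $\kappa$ be $(\kappa+\alpha+1)$-strong. Then some generic extension has an inner model $N$ of ZFC, with the same $\omega_1$ as $V$, in which:*

(1) *$\aleph_\omega$ is a strong limit;*

(2) *$2^{\aleph_\omega}=\aleph_{\omega+\alpha+1}$;*

(3) *$d_{<\aleph_k}(\aleph_\omega)=\aleph_{\omega+\beta+1}$ for $1\le k<\omega$;*

(4) *if $\alpha=\beta+1$, then GCH holds below $\aleph_\omega$.*

The plan is to make the cardinals responsible for the large power reducible by cardinals whose product has small cofinality.

We build $N$ from an iterated ultrapower, so no Prikry lemma is needed. This method goes back to Bukovský [Buk] and Dehornoy [Deh]. Its version for extenders, with an auxiliary Cohen generic, is due to Merimovich [Mer] and was developed by Hayut [Hay], who also treats collapses. Collapsing along an increasing sequence of finite sets is the device used for infinite gaps in [Sh83] and [Git-Mag], following [Mag]. The Cohen factor below is suggested by the use of a large $2^{\kappa^+}$ in [Git-Sh, 4.2].

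**Proof.** Put $\theta=\kappa^{+\beta+1}$ and $\lambda=\kappa^{+\alpha+1}$. The $(\kappa,\lambda)$-extender derived from a $(\kappa+\alpha+1)$-strong embedding gives $j:V\to M$ with critical point $\kappa$ such that

(a) ${}^\kappa M\subseteq M$ and $\lambda<j(\kappa)$;

(b) $M=\{j(f)(\xi)\mid f:\kappa\to V,\ \xi<\lambda\}$;

(c) $H(\lambda)\subseteq M$.

Put $\eta=(\lambda^+)^M$ and $\nu=j(\kappa)$.

Let $\langle M_n,j_{mn}\mid m\le n\le\omega\rangle$ be the iteration of this extender, with $M_0=V$. For an ordinal denoted by a Greek letter $\delta$, write $\delta_n=j_{0n}(\delta)$. Thus $\nu_n=\kappa_{n+1}$ for $n<\omega$, and $\kappa_\omega=\sup_n\kappa_n$. As usual, $M_\omega$ is well-founded, $j_{n\omega}$ has critical point $\kappa_n$, and $M_n$ and $M_\omega$ have the same $V_{\kappa_n+1}$. The iteration from stage $n$ on is definable in $M_n$.

We shall use the following fact, for $m<\omega$ and $m\le n\le\omega$.

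$(*)$ *Every set of size $\le\kappa_n$ in $M_n$ is contained in $j_{mn}(Y)$ for some $Y$ of size $\le\kappa_m$ in $M_m$.*

For $j$ itself, write the set as $j(f)(\xi)$, where all values of $f$ have size $\le\kappa$, and take $Y=\bigcup\operatorname{ran}f$. The general case follows by elementarity, composition and passage to the direct limit. In particular, $j_{mn}$ is continuous at ordinals whose cofinality in $M_m$ exceeds $\kappa_m$.

**Lemma 2.2.** *In $V$ we have $|\nu|=\lambda$ and $\operatorname{cf}\eta=\operatorname{cf}\nu=\kappa^+$. There is $K\in V$ which is $M$-generic for $\mathbb K=\operatorname{Col}(\eta,<\nu)^M$.*

**Proof.** As in [Git-Sh, 2.3], consider the sets $\{j(f)(\xi)\mid\xi<\lambda\}$ for $f:\kappa\to V_\kappa$. There are at most $\kappa^+$ of them, each has size $\le\lambda$ in $M$, and they cover $V_\nu^M$. Together with (a), this gives the first sentence.

The maximal antichains of $\mathbb K$ in $M$ belong to $V_\nu^M$. Since $\mathbb K$ is $\eta$-closed in $M$, the antichains lying in one of our sets can all be met in a single step. We build $K$ in $\kappa^+$ steps, using (a) at limits. $\square$

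Write the set of regular cardinals in $(\kappa,\lambda]$ as an increasing union of finite sets $D_n$, with $\kappa^+,\theta,\lambda\in D_0$. Define
$$\mathbb C_n=\operatorname{Add}(\theta,\lambda)\times\prod\{\operatorname{Col}(\sigma^+,\sigma')\mid\sigma,\sigma'\text{ consecutive in }D_n,\ \sigma^+<\sigma'\}.$$
Condition (c) will be used only through the following consequence.

(c′) $V$ and $M$ have the same cardinals $\le\lambda$ and compute each $\mathbb C_n$ in the same way.

Let $\mathbb A$ consist of the partial functions from $\omega\times\nu$ to $\kappa$ of size $\le\kappa$. Put
$$\mathbb P_m=\mathbb A\times\prod_{m\le n<\omega}\mathbb C_n,$$
with full support. This forcing is $\kappa^+$-closed.

**Lemma 2.3.** *Let $\rho\in D_m\cup\{\kappa\}$, and let $\mathbb S$ be a forcing of size $\le\kappa$. Every $\rho$-sequence of ordinals added by $\mathbb P_m\times\mathbb S$ is covered by a set of size $\le\rho$ in $V$.*

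**Proof.** By Easton's lemma, it suffices to write the forcing as $\mathbb L\times\mathbb U$, with $\mathbb L$ $\rho^+$-c.c. and $\mathbb U$ $\rho^+$-closed. For $\rho=\kappa$ take $\mathbb L=\mathbb S$.

Otherwise put into $\mathbb L$ the forcings $\mathbb S$ and $\mathbb A$, and all factors $\operatorname{Col}(\sigma^+,\sigma')$ with $\sigma'\le\rho$. The product of these collapses has size $\le\rho^{\aleph_0}=\rho$. If $\rho\ge\theta$, put in also the copies of $\operatorname{Add}(\theta,\lambda)$, whose product is isomorphic to one copy. By GCH and the $\Delta$-system lemma, $\mathbb L$ is a finite product of $\rho^+$-Knaster forcings. Since $\rho\in D_n$ for all $n\ge m$, every remaining factor is $\rho^+$-closed. $\square$

A generic for $j_{0m}(\mathbb A)$ is given by a function from $\omega\times\kappa_{m+1}$ to $\kappa_m$. The next lemma uses Woodin's method of altering a generic.

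**Lemma 2.4.** *Let $H$ be $M_m$-generic for $j_{0m}(\mathbb P_{m+1})$, with function $t$, and put $i=j_{m,m+1}$. In $M_m[H]$ one can define, uniformly, an $M_{m+1}$-generic $H'$ for $j_{0,m+1}(\mathbb P_{m+1})$ whose function $t'$ satisfies, for all $x<\kappa_{m+1}$,*
$$t'(m,i(x))=x,\qquad t'(n,i(x))=t(n,x)\quad(n\ne m).$$

**Proof.** By $(*)$, every dense open set in $M_{m+1}$ belongs to $i(Y)$ for a family $Y\in M_m$ of at most $\kappa_m$ dense open sets. Since $\bigcap Y$ is dense, $i[H]$ generates an $M_{m+1}$-generic filter $H''$. Its function satisfies the second equation.

For a condition $p$, let $\operatorname{dom}p$ denote the domain of its first coordinate. For a partial function $e$ from $\omega\times\kappa_{m+2}$ to $\kappa_{m+1}$, obtain $p^e$ by overwriting that coordinate with $e$ on $\operatorname{dom}p\cap\operatorname{dom}e$.

Define $s(m,i(x))=x$ for $x<\kappa_{m+1}$. By $(*)$, $s\restriction\operatorname{dom}p$ has size $\le\kappa_m$ in $M_m$, so it belongs to $M_{m+1}$. Thus $p^s$ is a condition, and $H'=\{p^s\mid p\in H''\}$ is a filter satisfying both equations.

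Let $D\in M_{m+1}$ be dense open. To see that $H'$ meets $D$, it suffices to show in $M_{m+1}$ that
$$D^*=\{p\mid p^e\in D\text{ for all }e\text{ of size}\le\kappa_m\}$$
is dense. Given $p$, there are at most $\kappa_{m+1}$ such $e$ with $\operatorname{dom}e\subseteq\operatorname{dom}p$. We treat them one at a time. If $q$ is the current extension of $p$, extend $q^e$ into $D$ and then restore the values of $p$ on $\operatorname{dom}e$. The forcing is $\kappa_{m+1}^+$-closed, so we reach an extension of $p$ which works for all these $e$.

Repeat this procedure $\kappa_m^+$ times and take the coordinatewise union. Any subset of its domain of size $\le\kappa_m$ lies in the domain at an earlier stage. So the union belongs to $D^*$. $\square$

Let $\mathbb Q_{-1}=\operatorname{Col}(\omega_1,<\kappa)$ and $\mathbb Q_m=j_{0m}(\mathbb C_m\times\mathbb K)$. Take $G_{-1}\times H_0$ generic over $V$ for $\mathbb Q_{-1}\times\mathbb P_0$. Suppose that $H_m$ is $M_m$-generic for
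$$j_{0m}(\mathbb P_m)\cong j_{0m}(\mathbb C_m)\times j_{0m}(\mathbb P_{m+1}).$$
Write $H_m=C_m\times H$ accordingly, and put
$$H_{m+1}=H',\qquad G_m=C_m\times j_{0m}(K).$$
Let $G_{<m}=G_{-1}\times\dots\times G_{m-1}$. This is a filter on the corresponding product $\mathbb Q_{<m}$, which has size $\kappa_m$ in $M_m$. Finally, let $W_m=M_m[H_m][G_{<m}]$.

**Lemma 2.5.** *$H_m\times G_{<m}$ is $M_m$-generic, and $W_{m+1}\subseteq W_m$. The models $W_m$ and $M_\omega[G_{<m}]$ have the same subsets of $\kappa_m$.*

**Proof.** We argue by induction on $m$. The filter $j_{0m}(K)\in M_m$ is generic over $M_{m+1}$, and $C_m$ is generic over $M_m$. So $G_m$ is generic over $M_{m+1}$. It is also generic over $M_{m+1}[H_{m+1}]$, which has no new subsets of $\kappa_{m+1}$. Now $M_{m+1}[H_{m+1}][G_m]\subseteq M_m[H_m]$, and $G_{<m}$ is generic over the latter model. The product lemma gives the inductive step.

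A subset of $\kappa_m$ in $W_m$ has a $\mathbb Q_{<m}$-name in $M_m[H_m]$ coded by a subset of $\kappa_m$. By closure this name lies in $M_m$, and hence in $M_\omega$. $\square$

In particular, Lemma 2.3, read in $M_m$, applies to the extension $W_m$.

Let $t_m$ be the function of $H_m$. Define $\pi_n:\nu_\omega\to\kappa_\omega$ by
$$\pi_n(j_{m\omega}(x))=t_m(n,x)\qquad(m>n,\ x<\kappa_{m+1}).$$
By Lemma 2.4 this does not depend on the choice of $m$, and
$$\pi_n(j_{n\omega}(x))=x\quad\text{for all }x<\kappa_{n+1}. \tag{$**$}$$
In particular, $\pi_n(\delta_\omega)=\delta_n$ for $\delta<\nu$.

Fix a set of ordinals in $M_\omega$ coding $j_{0\omega}(H(\lambda^+))$. Code this set, $\langle G_n\mid-1\le n<\omega\rangle$ and $\langle\pi_n\mid n<\omega\rangle$ in the natural way by one set of ordinals $B$. Our model is
$$N=L[B].$$
The recursion from stage $m$ on can be carried out in $M_m[H_m]$, and any tail of the sequence of functions $t_m$ determines all the $\pi_n$. Therefore
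$$j_{0\omega}(H(\lambda^+))\subseteq N\subseteq W_m\qquad\text{for all }m<\omega.$$
By Lemma 2.5, $N$ and $M_\omega[G_{<m}]$ have the same subsets of $\kappa_m$. Also $\langle\kappa_n\mid n<\omega\rangle\in N$, since $\kappa_n=\pi_n(\kappa_\omega)$.

Put $S_n=\{\kappa^+,\eta,\nu\}\cup\{\rho^+\mid\rho\in D_n,\ \rho<\lambda\}$.

**Lemma 2.6.** *In $N$, $\aleph_1=\omega_1^V$ and $\aleph_2=\kappa$, and the cardinals in $(\kappa_n,\kappa_{n+1}]$ are exactly the $\delta_n$ with $\delta\in S_n$. Moreover $\kappa_\omega=\aleph_\omega$, and (1) and (4) hold.*

**Proof.** We may compute in $M_\omega[G_{<m}]$ for large $m$. In $M_\omega$, GCH holds, the $\kappa_n$ are inaccessible, and by (c′) the forcing $\mathbb Q_{<m}$ is a finite product of Levy collapses and Cohen forcings.

For $\delta\in S_n$, this product splits into a $\delta_n$-c.c. factor and a $\delta_n$-closed factor, as in Lemma 2.3. So $\delta_n$ is preserved. All other cardinals of the interval are explicitly collapsed. If $\lambda=\theta^+$, the first factor has size $\le\delta_n$, and counting names gives $2^{<\delta_n}=\delta_n$. The same argument applies to $\omega_1$ and $\kappa$.

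Finally, each $S_n$ is finite and $|\mathbb Q_{<m}|=\kappa_m$. So $\kappa_\omega$ is $\aleph_\omega$ and is a strong limit. $\square$

**Lemma 2.7.** *In $N$, the cardinals in $[\kappa_\omega,\lambda_\omega]$ are exactly the $\rho_\omega$, for cardinals $\rho\in[\kappa,\lambda]$ of $V$. Thus $\theta_\omega=\aleph_{\omega+\beta+1}$ and $\lambda_\omega=\aleph_{\omega+\alpha+1}$.*

**Proof.** Since $\alpha<\kappa$, these $\rho_\omega$ are exactly the cardinals of $M_\omega$ in the interval. As $j_{0\omega}(H(\lambda^+))\subseteq N$, it suffices to show that $\rho_\omega$ is regular in $N$ for every regular $\rho\in(\kappa,\lambda]$.

Suppose that $c=\operatorname{cf}^N(\rho_\omega)<\rho_\omega$. Then $c$ is regular in $M_\omega$ and $c\ne\kappa_\omega$. If $c<\kappa_\omega$, put $\sigma=\kappa$ and choose $m$ with $c<\kappa_m$. Otherwise $c=\sigma_\omega$ for a regular $\sigma\in(\kappa,\rho)$, and we choose $m$ with $\sigma\in D_m$.

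By $(*)$, in both cases $M_m$ satisfies
$$\operatorname{cf}c\le\sigma_m<\rho_m=\operatorname{cf}\rho_\omega.$$
By Lemma 2.3, $\operatorname{cf}\rho_\omega>\sigma_m$ in $W_m$. But $N\subseteq W_m$, so $c$ and $\rho_\omega$ have the same cofinality there. This is a contradiction. $\square$

Note that $W_0$ is a countably closed extension of $V$, so it has no new $\omega$-sequences of ordinals.

**Lemma 2.8.** *Every function from $\omega$ to $\kappa_\omega$ in $W_0$ belongs to $N$, and $2^{\aleph_\omega}=\lambda_\omega$ in $N$.*

**Proof.** For functions $g_0,\dots,g_n:\kappa_\omega\to\nu_\omega$ put
$$v(g_0,\dots,g_n)=(\pi_n\circ g_n\circ\dots\circ\pi_0\circ g_0)(0).$$
We claim that each $x<\kappa_{n+1}$ equals $v(j_{0\omega}(f_0),\dots,j_{0\omega}(f_n))$ for some $f_0,\dots,f_n:\kappa\to\nu$ in $V$. By $(*)$, $x=j_{0n}(f_n)(y)$ for some $f_n:\kappa\to\nu$ and $y<\kappa_n$. If $n=0$, we can take $y=0$. Since $j_{n\omega}(y)=y$, equation $(**)$ gives $x=\pi_n(j_{0\omega}(f_n)(y))$. If $n>0$, apply the induction hypothesis to $y$.

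In $V$, let $Z$ be the set of $\omega$-sequences of nonempty finite sequences from ${}^\kappa\nu$. Then $|Z|=\lambda$ and $Z\in H(\lambda^+)$. Applying $v$ coordinatewise gives a map in $N$ with domain $j_{0\omega}(Z)$. By the claim, its range contains every function from $\omega$ to $\kappa_\omega$ in $V$. This proves the first assertion, and shows that $\kappa_\omega^{\aleph_0}\le\lambda_\omega$ in $N$.

Conversely, $x\mapsto\langle\pi_n(x)\mid n<\omega\rangle$ is one-to-one on $\lambda_\omega$ by $(**)$. As $\kappa_\omega$ is a strong limit, $2^{\kappa_\omega}=\kappa_\omega^{\aleph_0}=\lambda_\omega$. $\square$

It remains to compute the density.

**Lemma 2.9.** *In $N$, $d_{<\aleph_k}(\aleph_\omega)\le\theta_\omega$ for all $k<\omega$.*

**Proof.** Let $\mathfrak a$ be the set of cardinals of $N$ in $(\kappa,\kappa_\omega)$ which lie in none of the intervals $(\theta_n,\lambda_n]$. We check that Theorem 1.2 applies to $\mathfrak a$ in $N$.

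Every member of $\mathfrak a$ reduces itself. Let $\mu^+$ be a cardinal of $N$ in $(\theta_n,\lambda_n]$. The Cohen factor of $C_n$ gives distinct functions $z_x:\theta_n\to2$ for $x<\lambda_n$. Their proper initial segments lie in $({}^{<\theta_n}2)^{M_\omega}$, which in $N$ has size $|\theta_n|\le\mu$. Let $c=\operatorname{cf}^N(\theta_n)$, and let $e:c\to\theta_n$ be an increasing cofinal map in $N$. The function $(x,\xi)\mapsto z_x\restriction e(\xi)$ shows that $c$ reduces $\mu^+$. By Lemma 2.3, $\kappa_n<c\le\theta_n$, so $c\in\mathfrak a$.

We now show that $\operatorname{cf}\prod\mathfrak a\le\theta_\omega$ in $N$. Let $S=(\bigcup_nS_n)\setminus(\theta,\lambda]$, so that
$$\mathfrak a=\{\delta_n\mid n<\omega,\ \delta\in S\cap S_n\}.$$
The set $S$ is countable, and by Lemma 2.2 its members have cofinalities in $(\kappa,\theta]$ in $V$. So in $V$ there is a cofinal $F\subseteq\prod S$ of size $\le\theta^{\aleph_0}=\theta$. For $f\in j_{0\omega}(F)$ define $f^*\in\prod\mathfrak a$ by
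$$f^*(\delta_n)=\begin{cases}\pi_n(f(\delta_\omega))&\text{if this ordinal is below }\delta_n,\\0&\text{otherwise.}\end{cases}$$
The map $\delta_n\mapsto(n,\delta_\omega)$ is in $N$. Indeed, $j_{0\omega}(\langle S\cap S_n\mid n<\omega\rangle)\in N$, while $\delta_n=\pi_n(\delta_\omega)$ for $\delta<\nu$ and $\nu_n=\kappa_{n+1}$. So $\{f^*\mid f\in j_{0\omega}(F)\}$ belongs to $N$ and has size $\le\theta_\omega$ there.

Let $g\in N\cap\prod\mathfrak a$. Then $g\in V$. Each $\delta\in S$ has uncountable cofinality, and every $j_{0n}$ is continuous at $\delta$. Hence some $f\in F$ satisfies $g(\delta_n)<j_{0n}(f(\delta))$ for all $n$ and all $\delta\in S\cap S_n$. By $(**)$, the right side equals $j_{0\omega}(f)^*(\delta_n)$. So our family is cofinal. $\square$

The lower bound uses the counting idea of [Git-Sh, 3.1].

**Lemma 2.10.** *In $N$, $d_{<\aleph_1}(\aleph_\omega)\ge\theta_\omega$.*

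**Proof.** Suppose not. By (0) and Lemma 2.7, the density is $\rho_\omega$ for a regular $\rho$ with $\kappa<\rho<\theta$. Let $\langle f_i\mid i<\rho_\omega\rangle\in N$ enumerate a dense family.

Fix $n$ with $\rho\in D_n$, and put $U=M_n[C_n][G_{<n}]\subseteq W_n$. Each $f_i\restriction\lambda_n$ belongs to $M_\omega[G_{<n+1}]$. This model is contained in $U$, because $j_{0n}(K)\in M_n$. The sequence
$$\langle f_{j_{n\omega}(i)}\restriction\lambda_n\mid i<\rho_n\rangle$$
belongs to $W_n$. Enumerate $({}^{\lambda_n}2)^U$ in $U$, and apply Lemma 2.3 to the indices of the terms of this sequence. We obtain a set $E\subseteq{}^{\lambda_n}2$ in $U$ which contains all the terms and has size $\le|\rho_n|$ in $U$.

Since $\rho\in D_n$ and $\rho<\theta$, the model $U$ is an extension of $M_n$ by the product of a forcing of size $\le\rho_n$ and a $\rho_n^+$-closed forcing. So $|{}^E2|\le|\theta_n|$ in $U$. On the other hand, $|\theta_n|<|\lambda_n|$ in $U$, by Lemma 2.3 applied to $\theta$. Hence there are distinct $x_n,y_n\in[\theta_n,\lambda_n)$ which no member of $E$ separates. In particular,
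$$f_{j_{n\omega}(i)}(x_n)=f_{j_{n\omega}(i)}(y_n)\quad\text{for all }i<\rho_n.$$

In $W_0$, choose such a pair for every $n$ with $\rho\in D_n$, and put $p(x_n)=0$, $p(y_n)=1$. By Lemma 2.8, $p$ is a countable partial function in $N$. Every $i<\rho_\omega$ lies in $j_{n\omega}[\rho_n]$ for all large $n$. So no $f_i$ extends $p$, a contradiction. $\square$

Lemmas 2.6–2.10 prove Theorem 2.1. $\square$

## 3. Maximal Density and the Exact Strength

The pairs with $\beta=\alpha$ follow by the collapsing argument of [Git-Sh, 4.1].

**Theorem 3.1.** *Assume GCH. Let $\beta<\omega_1$ and let $\kappa$ be $(\kappa+\beta+2)$-strong. Then there is a model with GCH below $\aleph_\omega$ in which*
$$d_{<\aleph_k}(\aleph_\omega)=2^{\aleph_\omega}=\aleph_{\omega+\beta+1}\qquad(1\le k<\omega).$$

**Proof.** Take $N$ from Theorem 2.1 with $\alpha=\beta+1$. Force over $N$ with $\operatorname{Col}(\tau,\tau^+)$, where $\tau=\aleph_{\omega+\beta+1}$. No sequences of length $<\tau$ are added. So $\mathcal P(\aleph_\omega)$ is unchanged and now has size $\tau$. A dense family of size $<\tau$ would already be such a family in $N$, where there is none. $\square$

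For the smallest gap the hypothesis can be made optimal.

**Theorem 3.2.** *The following are equiconsistent over ZFC:*

(1) *there is $\kappa$ with $o(\kappa)=\kappa^{++}$;*

(2) *GCH holds below $\aleph_\omega$, $2^{\aleph_\omega}=\aleph_{\omega+2}$ and $d_{<\aleph_1}(\aleph_\omega)=\aleph_{\omega+1}$;*

(3) *$d_{<\aleph_1}(\mu)<2^\mu$ for some strong limit $\mu$ of cofinality $\omega$.*

**Proof.** Clearly (2) implies (3). By (0), statement (3) implies $2^\mu>\mu^+$. By Gitik [Git2], this gives an inner model of (1).

Starting from (1), Gitik [Git1] obtains a model of GCH with an elementary embedding $i:V\to M'$ with critical point $\kappa$, such that ${}^\kappa M'\subseteq M'$ and $(\kappa^{++})^{M'}=\kappa^{++}$ (see also [FH]). Put $\lambda=\kappa^{++}$, and let $j:V\to M$ be the ultrapower by the derived $(\kappa,\lambda)$-extender.

The model $M$ is the transitive collapse of the hull of $\operatorname{ran}(i)\cup\lambda$ in $M'$. By GCH this hull contains $H(\lambda)^{M'}$, and hence every $\kappa$-sequence from $\lambda$. So (a) and (b) of Section 2 hold, and $(\kappa^{++})^M=\lambda$.

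For $\beta=0$ and $\alpha=1$, every $\mathbb C_n$ is $\operatorname{Add}(\kappa^+,\kappa^{++})$, which $M$ computes correctly by (a). Thus (c′) holds, and the construction of Section 2 gives (2). $\square$

## 4. A Limit of the Method Under GCH

Suppose that GCH holds below $\aleph_\omega$. By Lemma 1.3(c), a set $\mathfrak a$ as in Theorem 1.2 must then contain $\aleph_{n-1}$ or $\aleph_n$ for all large $n$. The next theorem shows that the resulting bound is at most one cardinal below $2^{\aleph_\omega}$.

**Theorem 4.1.** *Let $\aleph_\omega$ be a strong limit. Suppose that $\mathfrak a\subseteq\{\aleph_n\mid n<\omega\}$ contains $\aleph_{n-1}$ or $\aleph_n$ for all large $n$. Then $2^{\aleph_\omega}\le(\operatorname{cf}\prod\mathfrak a)^+$.*

**Proof.** Put $\theta=\operatorname{cf}\prod\mathfrak a$. Choose $\sigma$, $m$, $\rho_n$ and $r_n$ as in the proof of Theorem 1.2, with $\sigma>2^{\aleph_0}$ and $\rho_n\in\{\aleph_{n-1},\aleph_n\}$.

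For $n>m$ and $\delta<\omega_n$, enumerate $\delta$ in order type $\le\rho_n$. For $x<\delta$ choose $s_{n,\delta}(x)<\rho_n$ such that $r_n(x,\xi)\ne r_n(y,\xi)$ whenever $\xi\ge s_{n,\delta}(x)$ and $y$ precedes $x$ in the enumeration. Then, for $g\in\prod\mathfrak a$, the map $r_n^g$ is one-to-one on
$$T(n,\delta,g)=\{x<\delta\mid s_{n,\delta}(x)\le g(\rho_n)\}.$$
This is the disjointing argument that Shelah uses for strongly almost disjoint families in [Sh-g].

Let $\mathfrak b=\{\aleph_n\mid n>m\}$ and $J=\{\mathfrak e\subseteq\mathfrak b\mid\operatorname{cf}\prod\mathfrak e\le\theta\}$. The directedness and generator theorems of pcf theory ([Sh-g], [AM]) give the following.

(i) Any $\theta$ members of $\prod\mathfrak b$ have an upper bound modulo $J$.

(ii) There is $\mathfrak c\subseteq\mathfrak b$ with $\operatorname{cf}\prod\mathfrak c\le\theta^+$ such that any $\theta^+$ members of $\prod(\mathfrak b\setminus\mathfrak c)$ have an upper bound modulo $J$.

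For $\mathfrak e\in J\cup\{\mathfrak a\}$ fix a cofinal $\mathcal F_{\mathfrak e}\subseteq\prod\mathfrak e$ of size $\le\theta$, and a $\sigma$-net $\mathcal P_{\mathfrak e}$ for it. For countable $X\subseteq\aleph_\omega$ and $P\in\mathcal P_{\mathfrak a}$, let $X^P$ be the closure of $X$ under the maps $r_n^g$ with $g\in P$ and $n>m$. It has size $\le\sigma$. Say that $b\in\prod\mathfrak b$ *bounds* $X$ if, for every $P\in\mathcal P_{\mathfrak a}$,
$$\{\aleph_n\in\mathfrak b\mid X^P\cap\omega_n\not\subseteq b(\aleph_n)\}\in J.$$
By (i), every countable $X$ has a bound.

**Claim.** *Each $b$ bounds at most $\theta$ countable sets.*

**Proof.** Let $\mathfrak e\in J$, $P\in\mathcal P_{\mathfrak a}$ and $Q\in\mathcal P_{\mathfrak e}$. Define $Z(\mathfrak e,P,Q)$ to be the closure of $\omega_m$ under the inverses of the maps $r_n^g\restriction T(n,\delta,g)$. Here $n>m$, $g\in P$, and $\delta$ is either $b(\aleph_n)$ or, if $\aleph_n\in\mathfrak e$, one of the values $c(\aleph_n)$ with $c\in Q$.

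There are at most $\theta$ such sets. Each has size $\aleph_m$, and so has fewer than $\aleph_\omega$ countable subsets. It therefore suffices to show that every $X$ bounded by $b$ is contained in one of them.

We choose $g_i\in\mathcal F_{\mathfrak a}$ by recursion on $i<\sigma$. Let $X_i$ be the closure of $X$ under the maps $r_n^{g_l}$ with $l<i$. For each $\mathfrak e\in J$ choose $c_{i,\mathfrak e}\in\mathcal F_{\mathfrak e}$ with $X_i\cap\omega_n\subseteq c_{i,\mathfrak e}(\aleph_n)$ for all $\aleph_n\in\mathfrak e$. Then choose $g_i$ such that
$$X_i\cap\delta\subseteq T(n,\delta,g_i)$$
whenever $n>m$ and $\delta$ is $b(\aleph_n)$ or one of the $c_{i,\mathfrak e}(\aleph_n)$. This is possible, since it imposes at most $\sigma$ lower bounds on each $g_i(\rho_n)$.

Take $P\in\mathcal P_{\mathfrak a}$ and an unbounded $I\subseteq\sigma$ with $g_i\in P$ for $i\in I$. Let $\mathfrak e\in J$ be the set of $\aleph_n\in\mathfrak b$ with $X^P\cap\omega_n\not\subseteq b(\aleph_n)$. After shrinking $I$, we find $Q\in\mathcal P_{\mathfrak e}$ with $c_{i,\mathfrak e}\in Q$ for $i\in I$. Put $Y=X^P\cap\bigcup_iX_i$, so that $X\subseteq Y$.

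We show by induction on $n\ge m$ that $Y\cap\omega_n\subseteq Z(\mathfrak e,P,Q)$. This is clear for $n=m$. Let $n>m$ and $x\in Y\cap\omega_n$, and take $i\in I$ with $x\in X_i$. Put $\delta=c_{i,\mathfrak e}(\aleph_n)$ if $\aleph_n\in\mathfrak e$, and $\delta=b(\aleph_n)$ otherwise. Then $x\in T(n,\delta,g_i)$ and $r_n^{g_i}(x)\in Y\cap\omega_{n-1}$. Hence $x\in Z(\mathfrak e,P,Q)$. $\square$

Suppose now that $\aleph_\omega$ has $\theta^{++}$ countable subsets, and choose a bound for each. By (ii), $\theta^{++}$ of these bounds are dominated on $\mathfrak c$ by one function. Any $\theta^+$ of the latter then have a common upper bound modulo $J$ on all of $\mathfrak b$. This contradicts the claim. So $2^{\aleph_\omega}=\aleph_\omega^{\aleph_0}\le\theta^+$. $\square$

**Remark.** Theorem 4.1 limits the upper bound of Section 1; it gives no lower bound on the density itself. We do not know whether GCH below $\aleph_\omega$ implies $2^{\aleph_\omega}\le d_{<\aleph_1}(\aleph_\omega)^+$.

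## References

[AM] U. Abraham and M. Magidor, Cardinal arithmetic, in *Handbook of Set Theory*, Springer, 2010, 1149–1227.

[Buk] L. Bukovský, Iterated ultrapower and Prikry's forcing, Comment. Math. Univ. Carolinae 18 (1977), 77–85.

[CEG] F. S. Cater, P. Erdős and F. Galvin, On the density of $\lambda$-box products, General Topology Appl. 9 (1978), 307–312.

[Deh] P. Dehornoy, Iterated ultrapowers and Prikry forcing, Ann. Math. Logic 15 (1978), 109–160.

[FH] S.-D. Friedman and R. Honzik, Easton's theorem and large cardinals from the optimal hypothesis, Ann. Pure Appl. Logic 163 (2012), 1738–1747.

[GGS] S. Garti, M. Gitik and S. Shelah, Cardinal characteristics at $\aleph_\omega$, arXiv:1812.05291.

[Git1] M. Gitik, The negation of the singular cardinal hypothesis from $o(\kappa)=\kappa^{++}$, Ann. Pure Appl. Logic 43 (1989), 209–234.

[Git2] M. Gitik, The strength of the failure of the singular cardinal hypothesis, Ann. Pure Appl. Logic 51 (1991), 215–240.

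[Git-Mag] M. Gitik and M. Magidor, The singular cardinal hypothesis revisited, in *Set Theory of the Continuum*, Springer, 1992, 243–279.

[Git-Sh] M. Gitik and S. Shelah, On densities of box products, Topology Appl. 88 (1998), 219–237. Numbering as in arXiv:math/9603206.

[Hay] Y. Hayut, Prikry type forcings and the Bukovský–Dehornoy phenomena, arXiv:2308.05553.

[Mag] M. Magidor, On the singular cardinals problem I, Israel J. Math. 28 (1977), 1–31.

[Mer] C. Merimovich, Prikry on extenders, revisited, Israel J. Math. 160 (2007), 253–280.

[Sh83] S. Shelah, The singular cardinals problem: independence results, in *Surveys in Set Theory*, Cambridge University Press, 1983, 116–134.

[Sh-g] S. Shelah, *Cardinal Arithmetic*, Oxford University Press, 1994.

[Sh430] S. Shelah, Further cardinal arithmetic, Israel J. Math. 95 (1996), 61–114.
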